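\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}{Definition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\wa}{\mathbf a}
\newcommand{\wb}{\mathbf b}
\newcommand{\wrr}{\mathbf r}

\begin{document}

\title{On the Poljak--R\"odl function and the Hoffman bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The weak Hedetniemi conjecture asserted that $\chi(G\times H)$ is large whenever $\chi(G)$ and $\chi(H)$ are large. Raanes recently refuted it, with two factors whose chromatic numbers are large for topological reasons. We prove that it fails even if the chromatic number of one factor is certified by its eigenvalues. For all $d\ge 3$ and $n$, there are a $d$-regular graph $G$ with least eigenvalue at least $-4\sqrt d$ and a graph $H$ with $\chi(H)\ge n$ such that $\chi(G\times H)\le 4$. Thus the Hoffman bound of $G$, the Lov\'asz number of its complement and its fractional chromatic number can all be arbitrarily large. The number $4$ is best possible. The colouring is given by an explicit formula. We also show that the lower bound on $\chi(G\times H)$ obtained from two-sided expansion of $G$ is optimal up to a factor of $4$, however large the Hoffman bound of $G$ may be.
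\end{abstract}

\section{Introduction}

For graphs $G$ and $H$, the \emph{product} $G\times H$ is the graph on $V(G)\times V(H)$ in which $(u,y)$ and $(v,y')$ are adjacent when $uv\in E(G)$ and $yy'\in E(H)$. Both projections preserve edges, so $\chi(G\times H)\le\min\{\chi(G),\chi(H)\}$. Hedetniemi \cite{Hedetniemi} conjectured that equality always holds. El-Zahar and Sauer \cite{ES} proved this when the minimum is at most $4$, and Shitov \cite{Shitov} found the first counterexamples.

The extent of the failure is measured by the Poljak--R\"odl function \cite{PR},
$$f(n)=\min\{\chi(G\times H):\chi(G)\ge n,\ \chi(H)\ge n\}.$$
After work of Tardif and Zhu \cite{TZ} and of He and Wigderson \cite{HW}, Zhu \cite{Zhu} proved that $f(n)\le(\frac12+o(1))n$. Tardif \cite{Tardif} showed that $f(5)=4$. Recently Raanes \cite{Raanes} showed that $f$ is bounded. His preprint states the bound $4$, and Zeiss \cite[Section 3.1]{Zeiss} reports a gap in the argument whose repair gives the bound $5$. Both factors in these examples are graphs of Borsuk type, and their chromatic numbers are bounded from below by equivariant topology.

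This leaves the possibility that more quantitative lower bounds on the chromatic number survive in products. The classical ones form a chain \cite{Hoffman,Lovasz}:
\begin{equation}\label{eq-chain}
h(G):=1+\frac{\lambda_{\max}(G)}{|\lmin(G)|}\ \le\ \vartheta(\overline G)\ \le\ \chi_f(G)\ \le\ \chi(G).
\end{equation}
Here $\lambda_{\max}$ and $\lmin$ are the extreme adjacency eigenvalues, $h$ is the \emph{Hoffman bound}, $\vartheta$ is the Lov\'asz number and $\chi_f$ is the fractional chromatic number. The two middle parameters satisfy Hedetniemi's identity \cite{GRSS,Zhu-frac}. So $\chi(G\times H)$ is large if \emph{both} factors have a large Hoffman bound. It is also large if $\chi(H)$ is large and $G$ is a good two-sided expander (see Section \ref{sec-lower}). Zhu \cite{Zhu} asked whether the function
$$\psi(n)=\min\{\chi(G\times H):\chi_f(G)\ge n,\ \chi(H)\ge n\}$$
is bounded. We impose on $G$ the strongest condition in \eqref{eq-chain}, and consider
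$$\eta(n)=\min\{\chi(G\times H):h(G)\ge n,\ \chi(H)\ge n\}.$$
Then $f(n)\le\psi(n)\le\eta(n)$. In this paper we prove that
$$\eta(n)=4\qquad\text{for every } n\ge 4.$$

Following Raanes, we take one factor to be a Borsuk graph, and we colour the product by mapping it to $\R^3$ so that adjacent vertices have nearly opposite images. The other factor and the map are obtained in a different way, and no result of \cite{Raanes} is used.

\section{Borsuk graphs and sliceable graphs}

We write $[N]=\{1,\dots,N\}$. Apart from Borsuk graphs and universal covers, all graphs are finite.

Let $S^m$ be the unit sphere in $\R^{m+1}$, and let $0<\delta<2$. The \emph{Borsuk graph} $B(m,\delta)$ has vertex set $S^m$, with $y\sim y'$ when $|y+y'|\le\delta$. If $S^m$ is partitioned into $m+1$ classes, then by the Borsuk--Ulam theorem the closure of some class contains two antipodal points (see \cite{Matousek}), and that class contains an edge. So $\chi(B(m,\delta))\ge m+2$. By the de Bruijn--Erd\H{o}s theorem, the same holds for some finite subgraph.

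The other factor will be a graph whose vertices can be arranged along a line so that every cut has a thick but very sparse separator.

\begin{definition}
Let $s$ and $M$ be positive integers. A graph $G$ is \emph{$(s,M)$-sliceable} if for some $N$ there are a map $t:V(G)\to[N]$ and sets $\Phi_1,\dots,\Phi_N\subseteq V(G)$ with the following properties.
\begin{enumerate}
\item[\rm(S1)] If $t(v)=r$, then $v\in\Phi_r$.
\item[\rm(S2)] If $u,v\notin\Phi_r$ and $t(u)<r<t(v)$, then $\dist_G(u,v)\ge s$.
\item[\rm(S3)] Any union of at most $M$ of the sets $\Phi_r$ induces a forest.
\end{enumerate}
\end{definition}

For integers $r\notin[N]$ we put $\Phi_r=\emptyset$. The definition is in the spirit of Seymour's path-chromatic number \cite{Seymour}, which concerns path decompositions whose bags have small chromatic number.

\section{Colouring the product}

\begin{theorem}\label{thm-colour}
Let $m\ge1$. If $G$ is $(20m,3m)$-sliceable, then $\chi(G\times B(m,\delta))\le 4$ for some $\delta>0$.
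\end{theorem}

\begin{proof}
We first describe the idea. A point $y\in S^m$ cuts the line at $m$ places and gives a sign to each piece, as in the proof of the Hobby--Rice theorem \cite{HR}. If $v$ is outside the separators of these cuts, then we send $(v,y)$ to the north or the south pole of $S^2$, according to the sign of its piece. This sign is constant along edges of $G$ and is reversed by $y\mapsto-y$. The separators induce a forest, and on this forest we use points of the equator that are reversed along edges of $G$ and unchanged by $y\mapsto-y$. The thickness of the separators leaves room to pass from one rule to the other.

Put $s=20m$. For an integer $r$ with $0<r<N$, let $A_r=\{u\notin\Phi_r:t(u)<r\}$ and
$$F_r(v)=\max\{0,\ 1-\dist_G(v,A_r)/s\},$$
where the distance may be infinite. Put $F_0=0$ and $F_N=1$, and define $F_r$ for real $r\in[0,N]$ by linear interpolation between consecutive integers. Each $F_r$ takes values in $[0,1]$ and changes by at most $1/s$ along an edge. By (S1) and (S2),
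\begin{equation}\label{eq-F}
v\notin\Phi_{\lfloor r\rfloor}\cup\Phi_{\lceil r\rceil}\quad\Longrightarrow\quad
F_r(v)=\begin{cases}1,&\text{if } t(v)\le r,\\ 0,&\text{if } t(v)>r.\end{cases}
\end{equation}
For $r=0$ and $r=N$, the conclusion of \eqref{eq-F} holds for all $v$.

For $y=(y_0,\dots,y_m)\in S^m$, let $r_j=N(y_0^2+\dots+y_{j-1}^2)$. Thus $0=r_0\le r_1\le\dots\le r_{m+1}=N$. Define
$$\sigma(v,y)=\sum_{j=0}^m\sgn(y_j)\bigl(F_{r_{j+1}}(v)-F_{r_j}(v)\bigr).$$
For $k=(k_1,\dots,k_m)\in\{0,1,\dots,N\}^m$, let
$$\mu_k(y)=\prod_{j=1}^m\max\{0,1-|r_j-k_j|\},\qquad
W_k=\bigcup_{j=1}^m\bigl(\Phi_{k_j-1}\cup\Phi_{k_j}\cup\Phi_{k_j+1}\bigr).$$
The functions $\mu_k$ are continuous, nonnegative and even, and their sum is $1$. By (S3), each $G[W_k]$ is a forest.

\begin{claim}\label{clm-sigma}
The function $\sigma$ has the following properties.
\begin{enumerate}
\item[\rm(a)] It is continuous in $y$, and $\sigma(v,-y)=-\sigma(v,y)$.
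\item[\rm(b)] If $uv\in E(G)$, then $|\sigma(u,y)-\sigma(v,y)|\le 1/10$.
\item[\rm(c)] If $|\sigma(v,y)|<1$ and $\mu_k(y)>0$, then $v\in W_k$.
\end{enumerate}
\end{claim}

\begin{proof}
The $j$th term of $\sigma$ has absolute value at most $r_{j+1}-r_j=Ny_j^2$, so it is continuous also where $y_j=0$. The numbers $r_j$ are the same for $y$ and $-y$. This gives (a).

Each of $F_{r_1},\dots,F_{r_m}$ occurs twice in the sum, while $F_{r_0}$ and $F_{r_{m+1}}$ are constant. So $\sigma$ changes by at most $2m/s=1/10$ along an edge. This gives (b).

Suppose that $\mu_k(y)>0$ and $v\notin W_k$. For $j\in[m]$ we have $|r_j-k_j|<1$, so $v\notin\Phi_{\lfloor r_j\rfloor}\cup\Phi_{\lceil r_j\rceil}$. By \eqref{eq-F}, $\sigma(v,y)=\sgn(y_j)$ for the unique $j$ with $r_j<t(v)\le r_{j+1}$. For this $j$ we have $y_j\ne0$. Hence $|\sigma(v,y)|=1$, which proves (c).
\end{proof}

Next we treat the vertices with $|\sigma|<1$. They induce a forest, but this forest varies with $y$, and a $2$-colouring of it need not vary continuously. The following claim says that a circle of colours is enough, however large $m$ is.

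\begin{claim}\label{clm-circle}
There is a map $x:V(G)\times S^m\to\C$, continuous in $y$, with $|x(v,y)|=1$ and $x(v,-y)=x(v,y)$, such that $x(u,y)=-x(v,y)$ whenever $uv\in E(G)$, $|\sigma(u,y)|<1$ and $|\sigma(v,y)|<1$.
\end{claim}

\begin{proof}
The components of $G$ can be treated separately, so assume that $G$ is connected. Orient the edges of $G$ arbitrarily. Let $T$ be the universal cover of $G$, with the lifted orientation. We regard $T$ as a metric tree whose edges are segments of length $1$.

For each $k$, choose a root in every component of the forest $G[W_k]$. Let $\tilde v$ be a vertex of $T$ over $v$. If $v\in W_k$, take the path in $G[W_k]$ from $v$ to its root, lift it to a path starting at $\tilde v$, and let $\rho_k(\tilde v)$ be the last vertex of the lift. If $v\notin W_k$, let $\rho_k(\tilde v)=\tilde v$. When $u,v\in W_k$ are adjacent, one of their two paths to the root consists of the edge $uv$ followed by the other path. Therefore
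\begin{equation}\label{eq-root}
\tilde u\tilde v\in E(T)\ \text{ and }\ u,v\in W_k\quad\Longrightarrow\quad\rho_k(\tilde u)=\rho_k(\tilde v).
\end{equation}

Let $b(\tilde v,y)$ be the barycentre of the points $\rho_k(\tilde v)$ with weights $\mu_k(y)$, that is, the point $a\in T$ which minimizes
$$\sum_k\mu_k(y)\,\dist_T\bigl(a,\rho_k(\tilde v)\bigr)^2.$$
The minimum is attained in the finite subtree spanned by the points $\rho_k(\tilde v)$, because projecting onto this subtree increases none of the distances. The minimizer is unique, because the sum is strictly convex along every path of $T$. If $y^{(i)}\to y$, then every limit point of $b(\tilde v,y^{(i)})$ is a minimizer for $y$. By compactness and uniqueness, $b(\tilde v,y)$ is continuous in $y$. It is also even in $y$.

Suppose a point $a\in T$ lies on an edge directed from $p$ to $q$, at distance $\theta\in[0,1]$ from $p$. Put
$$\xi(\tilde v,a)=(-1)^{\dist_T(\tilde v,p)}\,e^{\mathrm i\pi\theta}.$$
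If $a$ is a vertex, this equals $(-1)^{\dist_T(\tilde v,a)}$, whichever edge at $a$ is used. So $\xi$ is well defined and continuous in $a$. If $\tilde u\tilde v\in E(T)$, then $\xi(\tilde u,a)=-\xi(\tilde v,a)$. Now define
$$x(v,y)=\xi\bigl(\tilde v,b(\tilde v,y)\bigr).$$
Deck transformations preserve distances and orientations, and commute with the maps $\rho_k$. Hence $x(v,y)$ does not depend on the choice of $\tilde v$. It has modulus $1$, and it is continuous and even in $y$.

Finally, suppose that $uv\in E(G)$ and $|\sigma(u,y)|,|\sigma(v,y)|<1$. Choose adjacent lifts $\tilde u,\tilde v$. By Claim \ref{clm-sigma}(c) and \eqref{eq-root}, we have $\rho_k(\tilde u)=\rho_k(\tilde v)$ for every $k$ with $\mu_k(y)>0$. So $b(\tilde u,y)=b(\tilde v,y)$, and $x(u,y)=-x(v,y)$.
\end{proof}

Let $w(v,y)=\max\{0,1-|\sigma(v,y)|\}$, and put
$$z(v,y)=\bigl(\sigma(v,y),\ w(v,y)\,x(v,y)\bigr)\in\R\times\C=\R^3.$$
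As $|\sigma|+w\ge1$, we have $|z(v,y)|\ge1/\sqrt2$. For an edge $uv$ of $G$,
$$z(u,y)+z(v,-y)=\bigl(\sigma(u,y)-\sigma(v,y),\ w(u,y)x(u,y)+w(v,y)x(v,y)\bigr).$$
The second entry has modulus $|w(u,y)-w(v,y)|$. This is clear if one of the two weights is zero, and it follows from Claim \ref{clm-circle} otherwise. By Claim \ref{clm-sigma}(b), both entries have modulus at most $1/10$. So $|z(u,y)+z(v,-y)|\le1/5$.

Since $G$ is finite and $S^m$ is compact, there is $\delta\in(0,2)$ such that $|y+y'|\le\delta$ implies $|z(v,y')-z(v,-y)|\le1/5$ for all $v$. Then every edge $(u,y)(v,y')$ of $G\times B(m,\delta)$ satisfies
\begin{equation}\label{eq-opposite}
|z(u,y)+z(v,y')|\le 2/5.
\end{equation}

Let $e_1,\dots,e_4\in S^2$ be the vertices of a regular tetrahedron. The inequalities $\langle z,e_i\rangle\le1/3$ define the tetrahedron with vertices $-e_i$, whose interior contains no unit vector. So for every $z\in\R^3$ there is an $i$ with $\langle z,e_i\rangle\ge|z|/3$. Colour $(v,y)$ by such an index for $z=z(v,y)$. If $(u,y)$ and $(v,y')$ both have colour $i$, then
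$$|z(u,y)+z(v,y')|\ge\langle z(u,y)+z(v,y'),e_i\rangle\ge\sqrt2/3>2/5.$$
By \eqref{eq-opposite} they are not adjacent. This proves Theorem \ref{thm-colour}.
\end{proof}

\section{Sliceable graphs with large Hoffman bound}

\begin{theorem}\label{thm-graph}
For all positive integers $s,M,g$ and all $d\ge3$, there is a $d$-regular $(s,M)$-sliceable graph $G$ with girth greater than $g$ and $\lmin(G)\ge-4\sqrt d$.
\end{theorem}

The graph is built as a tower of lifts, each of which is random on only part of the edges. Its nested shape is reminiscent of the tree-based constructions of sparse graphs of large chromatic number, such as \cite{AKRWZ}. The control of eigenvalues through a tower of lifts follows Bilu and Linial \cite{BL}.

A \emph{$B$-lift} of a graph $X$ has vertex set $V(X)\times[B]$. Each edge $e=uv$ of $X$, taken with a fixed orientation, is given a permutation $\pi_e$ of $[B]$ and is replaced by the edges $(u,b)(v,\pi_e(b))$ for $b\in[B]$. The sets $\{v\}\times[B]$ are the \emph{fibres}, and the sets $V(X)\times\{b\}$ are the \emph{sheets}. The projection to $X$ preserves degrees, and it takes non-backtracking walks to non-backtracking walks. In particular, lifting does not decrease the girth.

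We use two known results, in which $B\to\infty$ and all permutations are independent and uniformly random.
\begin{enumerate}
\item[(R1)] (Bordenave and Collins \cite{BC}.) Fix $\varepsilon>0$ and a graph of maximum degree at most $d$. With probability tending to $1$, the adjacency operator of its random $B$-lift has norm at most $2\sqrt{d-1}+\varepsilon$ on the functions that sum to zero on every fibre. (Their bound is $\varepsilon$ plus the spectral radius of the universal cover, and this radius is at most $2\sqrt{d-1}$.)
\item[(R2)] (See Dumitriu, Johnson, Pal and Paquette \cite{DJPP}.) Fix $k$ and $g$. In the multigraph on $[B]$ with an edge from $b$ to $\pi_i(b)$ for all $b\in[B]$ and $i\in[k]$, the numbers of cycles of lengths $1,\dots,g$ converge jointly to independent Poisson variables. So the probability that there is no such cycle has a positive limit.
\end{enumerate}

\begin{lemma}\label{lem-lift}
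Let $X$ be a $d$-regular graph, let $\emptyset\ne E_0\subseteq E(X)$, and let $g\ge1$. There is a lift $X'$ of $X$, with $\pi_e$ the identity for all $e\notin E_0$, such that
\begin{enumerate}
\item[\rm(a)] $\lmin(X')\ge\min\{\lmin(X),\ \lmin(X-E_0)-2\sqrt d\}$;
\item[\rm(b)] if a trail in $X'$ has length at most $g$ and contains an edge over $E_0$, then its ends lie in different sheets. In particular, it is not a cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the permutations $\pi_e$, $e\in E_0$, at random. Write the adjacency operator of $X'$ as $A_1+A_2$, where $A_1$ comes from the edges over $E_0$. Let $U$ be the space of functions that sum to zero on every fibre. By (R1) and (R2), for large $B$ there is an outcome in which $A_1$ has norm at most $2\sqrt d$ on $U$, and the multigraph $Q$ on $[B]$ defined by these permutations has no cycle of length at most $g$.

Both $U$ and $U^\perp$ are invariant under $A_1$ and $A_2$. On $U^\perp$, which consists of the functions constant on fibres, $A_1+A_2$ acts as the adjacency operator of $X$. Moreover, $A_2$ is the adjacency operator of $B$ disjoint copies of $X-E_0$. This gives (a).

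The edges of $X'$ over $E_0$ correspond bijectively to the edges of $Q$, and every other edge stays in a sheet. A trail violating (b) would thus give a nonempty closed trail of length at most $g$ in $Q$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-graph}]
We may assume that $g\ge2M(2s+1)+1$. Apply Lemma \ref{lem-lift} to $K_{d+1}$, with $E_0$ the set of all edges. We obtain a $d$-regular graph $\Gamma$ with girth greater than $g$ and $\lmin(\Gamma)\ge-2\sqrt d$. Let $V(\Gamma)=[L]$, and note that $L>s$. For $i\in[L]$, let $D(i)$ be the set of vertices at distance at most $s$ from $i$ in $\Gamma$.

\begin{observation}\label{ob-balls}
A union of at most $M$ of the balls $D(1),\dots,D(L)$ induces a forest in $\Gamma$.
\end{observation}

Indeed, each component of the induced subgraph has diameter at most $M(2s+1)$. If it contained a cycle, it would contain one of length at most $2M(2s+1)+1\le g$.

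The \emph{level} of an edge $ii'$ of $\Gamma$ is $\min\{i,i'\}$. In an iterated lift of $\Gamma$, an edge has the level of its image in $\Gamma$. Put
$$p_0=L,\qquad p_j=ML+(ML+1)p_{j-1}\quad(j\ge1).$$
Let $G_0=\Gamma$. For $j=1,\dots,L$, let $G_j$ be a $B_j$-lift of $G_{j-1}$ given by Lemma \ref{lem-lift}, where $E_0$ is the set of edges of level at most $j$, and the length bound is $p_j$. We shall show that $G=G_L$ is the required graph. It is $d$-regular and has girth greater than $g$.

A vertex of $G_j$ is a pair $(i,\wa)$, where $i\in[L]$ and $\wa\in[B_1]\times\dots\times[B_j]$ is a word of length $j$. An edge of level $\ell$ receives the identity permutation in the first $\ell-1$ lifts. So we have the following.

\begin{observation}\label{ob-level}
The two ends of an edge of $G_j$ of level greater than $j$ have the same word.
\end{observation}

In particular, deleting the edges of level at most $j$ from $G_{j-1}$ leaves isolated vertices and disjoint copies of the subgraph of $\Gamma$ induced by $\{j+1,\dots,L\}$. By interlacing, the least eigenvalue of this graph is at least $-2\sqrt d$. Lemma \ref{lem-lift}(a) gives $\lmin(G_j)\ge\min\{\lmin(G_{j-1}),-4\sqrt d\}$. So the losses do not accumulate, and $\lmin(G)\ge-4\sqrt d$.

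It remains to slice $G$. Order the words of length $L$ lexicographically, and identify them in this order with the elements of $[N]$, where $N=B_1\cdots B_L$. Put $t(i,\wa)=\wa$. For words $\wa$ and $\wrr$ of any lengths, let $\nu(\wa,\wrr)$ be one more than the length of their longest common prefix. With the convention $D(L+1)=[L]$, define for each word $\wrr$ of length $L$
$$\Phi_{\wrr}=\{(i,\wa)\in V(G):\ i\in D(\nu(\wa,\wrr))\}.$$
Since $\nu(\wrr,\wrr)=L+1$, condition (S1) holds.

\begin{claim}\label{clm-thick}
Condition {\rm(S2)} holds.
\end{claim}

\begin{proof}
Let $\wa<\wrr<\wb$, and let $P$ be a path of length less than $s$ from $(i,\wa)$ to $(i',\wb)$. We show that one of its ends is in $\Phi_{\wrr}$. Let $j=\nu(\wa,\wb)$, and let $\ell$ be the least level of an edge of $P$. The words $\wa$ and $\wb$ differ in position $j$, so $\ell\le j$ by Observation \ref{ob-level}, applied to the image of $P$ in $G_j$.

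Suppose that $\ell<j$. The image of $P$ in $G_\ell$ is a non-backtracking walk shorter than the girth, so it is a path. It has length less than $s<p_\ell$, and it contains an edge of level $\ell$. Its ends lie in the same sheet, because $\wa$ and $\wb$ agree in position $\ell$. This contradicts Lemma \ref{lem-lift}(b).

Hence $\ell=j$. So the image of $P$ in $\Gamma$ passes through the vertex $j$, and $i,i'\in D(j)$. As $\wrr$ lies between $\wa$ and $\wb$, it shares their first $j-1$ letters. In position $j$ it differs from at least one of them. Thus $\nu(\wa,\wrr)=j$ or $\nu(\wb,\wrr)=j$, and the corresponding end of $P$ is in $\Phi_{\wrr}$.
\end{proof}

To prove (S3), fix a set $R$ of at most $M$ words of length $L$. For a word $\wa$, and for $0\le j\le L$, let
$$Z(\wa)=\bigcup_{\wrr\in R}D(\nu(\wa,\wrr)),\qquad S_j=\{(i,\wa)\in V(G_j):i\in Z(\wa)\}.$$
Then $S_L=\bigcup_{\wrr\in R}\Phi_{\wrr}$. So (S3) follows from the case $j=L$ of the next claim.

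\begin{claim}\label{clm-forest}
For $0\le j\le L$, the graph $G_j[S_j]$ is a forest in which every path has at most $p_j$ vertices.
\end{claim}

\begin{proof}
For $j=0$ this follows from Observation \ref{ob-balls}. Let $j\ge1$, and assume the claim for $j-1$. Call a vertex $(i,\wa)$ of $G_j$ \emph{active} if $\wa$ is a prefix of a word in $R$. There are at most $ML$ active vertices.

Suppose that $(i,\wa)$ is not active, and let $\wa'$ be $\wa$ without its last letter. For each $\wrr\in R$, the longest common prefix of $\wa$ and $\wrr$ has length at most $j-1$, so $\nu(\wa,\wrr)=\nu(\wa',\wrr)$. Hence $Z(\wa)=Z(\wa')$, and the inactive vertices of $S_j$ project into $S_{j-1}$. A path or cycle of inactive vertices of $S_j$ therefore projects to a non-backtracking walk in the forest $G_{j-1}[S_{j-1}]$. It follows that there is no such cycle, and that every such path has at most $p_{j-1}$ vertices. Consequently every path or cycle in $G_j[S_j]$ has at most $ML+(ML+1)p_{j-1}=p_j$ vertices.

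Assume that $C$ is a cycle in $G_j[S_j]$. By Lemma \ref{lem-lift}(b), all its edges have level greater than $j$. Then $j<L$, and by Observation \ref{ob-level} all vertices of $C$ have the same word $\wa$. So $C$ projects injectively to a cycle in $\Gamma[Z(\wa)]$. But $\nu(\wa,\wrr)\le j+1\le L$ for all $\wrr\in R$, so this contradicts Observation \ref{ob-balls}.
\end{proof}

Thus $G$ is $(s,M)$-sliceable, and Theorem \ref{thm-graph} is proved.
\end{proof}

\section{The Poljak--R\"odl function}

\begin{theorem}\label{thm-main}
For all positive integers $n,g$ and all $d\ge3$, there are a $d$-regular graph $G$ of girth greater than $g$ and a graph $H$ such that
$$\lmin(G)\ge-4\sqrt d,\qquad\chi(H)\ge n,\qquad\chi(G\times H)\le4.$$
Consequently, $\eta(n)=4$ for all $n\ge4$.
\end{theorem}

\begin{proof}
Take $G$ from Theorem \ref{thm-graph}, with $s=20n$ and $M=3n$. By Theorem \ref{thm-colour}, $G\times B(n,\delta)$ is $4$-colourable for some $\delta>0$. Let $H$ be a finite subgraph of $B(n,\delta)$ with $\chi(H)\ge n$. This proves the first statement.

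We have $h(G)\ge1+\sqrt d/4$, so the choice $d=16n^2$ gives $\eta(n)\le4$. For $n\ge4$, the theorem of El-Zahar and Sauer \cite{ES} gives $\eta(n)\ge f(n)\ge4$.
\end{proof}

By \eqref{eq-chain}, the value is still $4$ when $h(G)$ is replaced by $\vartheta(\overline G)$, $\chi_f(G)$ or $\chi(G)$. In particular $\psi(n)=f(n)=4$ for $n\ge4$. This answers the question in \cite{Zhu} and confirms the value stated in \cite{Raanes}. The hypothesis on $H$ cannot be strengthened in the same way, since $\chi(G\times H)\ge\min\{\chi_f(G),\chi_f(H)\}$ by \cite{Zhu-frac}.

\section{Lower bound from the second eigenvalue}\label{sec-lower}

For a $\Delta$-regular graph $G$, let $\lambda(G)$ be the larger of $|\lmin(G)|$ and the second largest eigenvalue. The Hoffman bound of $G$ is $1+\Delta/|\lmin(G)|$. If $|\lmin(G)|$ is replaced by $\lambda(G)$, then the bound does pass to products. This is a routine use of expander mixing, and we include it for comparison.

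\begin{observation}\label{ob-mixing}
If $G$ is $\Delta$-regular with $\Delta\ge1$, then for every graph $H$,
$$\chi(G\times H)\ge\min\{\chi(H),\ 1+\Delta/\lambda(G)\}.$$
\end{observation}

\begin{proof}
Suppose $G\times H$ has a proper colouring with $c<\chi(H)$ colours. Give each $y\in V(H)$ a most frequent colour of $V(G)\times\{y\}$. Some edge of $H$ is then monochromatic. This yields sets $S,S'\subseteq V(G)$, of densities $\alpha,\alpha'\ge1/c$, with no edge from $S$ to $S'$. Splitting their indicator vectors into constant parts and parts of sum zero, we get
$$\Delta\alpha\alpha'\le\lambda(G)\sqrt{\alpha(1-\alpha)\alpha'(1-\alpha')}.$$
Hence $\Delta/\lambda(G)\le c-1$.
\end{proof}

The next theorem shows that this bound is optimal up to a factor of $4$, even among graphs whose Hoffman bound is arbitrarily large.

\begin{theorem}\label{thm-expander}
For all positive integers $q,n$ and all $\varepsilon>0$, there are a regular graph $G$, of some degree $\Delta$, and a graph $H$ such that
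$$h(G)\ge n,\qquad\lambda(G)\le(1/q+\varepsilon)\Delta,\qquad\chi(H)\ge n,\qquad\chi(G\times H)\le4q.$$
\end{theorem}

\begin{proof}
Let $d$ be large, and let $G'$ and $H$ be given by Theorem \ref{thm-main}. Friedman \cite{Friedman} proved that for fixed $d\ge3$ and $\varepsilon'>0$, a random $d$-regular graph $X$ satisfies $\lambda(X)\le2\sqrt{d-1}+\varepsilon'$ with probability tending to $1$. We may take $G'$ to have large girth, and hence many vertices. So there is a $d$-regular graph $X$ on $V(G')$ with $\lambda(X)\le2\sqrt d$.

Let $G$ have vertex set $[q]\times V(G')$. Join $(i,u)$ to $(j,v)$ if $i=j$ and $uv\in E(G')$, or if $i\ne j$ and $uv\in E(X)$. Then $G$ is regular of degree $\Delta=qd$. The vertex set of $G\times H$ is partitioned into $q$ induced copies of $G'\times H$, so $\chi(G\times H)\le4q$.

The adjacency matrix of $G$ is $I\otimes A(G')+(J-I)\otimes A(X)$, where $J$ is the $q\times q$ all-ones matrix. On $\R^q\otimes\mathbf 1$ it has the eigenvalue $\Delta$ once, and its other eigenvalues are $0$. On $\R^q\otimes\mathbf 1^\perp$ its eigenvalues lie between $-(2q+2)\sqrt d$ and $d+(2q-2)\sqrt d$. For large $d$, this gives the required bounds on $h(G)$ and $\lambda(G)$.
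\end{proof}

The chain \eqref{eq-chain} can be continued downwards from $\vartheta(\overline G)$ in another way. The Shannon OR-capacity $C(G)$, which is the Shannon capacity of $\overline G$, satisfies $\omega(G)\le C(G)\le\vartheta(\overline G)$ \cite{Lovasz}. Its behaviour under products is studied in \cite{Zeiss}. If $\omega(G)\ge n$ and $\chi(H)\ge n$, then $\chi(G\times H)\ge n$, by Observation \ref{ob-mixing} applied to $K_n$. We do not know whether the graphs of Theorem \ref{thm-graph} have large capacity.

\begin{question}
Is $\min\{\chi(G\times H):C(G)\ge n,\ \chi(H)\ge n\}$ a bounded function of $n$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AKRWZ} N. Alon, A. Kostochka, B. Reiniger, D. B. West and X. Zhu, Coloring, sparseness and girth, \emph{Israel J. Math.} 214 (2016), 315--331.

\bibitem{BL} Y. Bilu and N. Linial, Lifts, discrepancy and nearly optimal spectral gap, \emph{Combinatorica} 26 (2006), 495--519.

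\bibitem{BC} C. Bordenave and B. Collins, Eigenvalues of random lifts and polynomials of random permutation matrices, \emph{Ann. of Math.} 190 (2019), 811--875.

\bibitem{DJPP} I. Dumitriu, T. Johnson, S. Pal and E. Paquette, Functional limit theorems for random regular graphs, \emph{Probab. Theory Related Fields} 156 (2013), 921--975.

\bibitem{ES} M. El-Zahar and N. Sauer, The chromatic number of the product of two 4-chromatic graphs is 4, \emph{Combinatorica} 5 (1985), 121--126.

\bibitem{Friedman} J. Friedman, A proof of Alon's second eigenvalue conjecture and related problems, \emph{Mem. Amer. Math. Soc.} 195 (2008), no. 910.

\bibitem{GRSS} C. Godsil, D. E. Roberson, R. \v{S}\'amal and S. Severini, Sabidussi versus Hedetniemi for three variations of the chromatic number, \emph{Combinatorica} 36 (2016), 395--415.

\bibitem{HW} X. He and Y. Wigderson, Hedetniemi's conjecture is asymptotically false, \emph{J. Combin. Theory Ser. B} 146 (2021), 485--494.

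\bibitem{Hedetniemi} S. Hedetniemi, \emph{Homomorphisms of graphs and automata}, Technical Report 03105-44-T, University of Michigan, 1966.

\bibitem{HR} C. R. Hobby and J. R. Rice, A moment problem in $L_1$ approximation, \emph{Proc. Amer. Math. Soc.} 16 (1965), 665--670.

\bibitem{Hoffman} A. J. Hoffman, On eigenvalues and colorings of graphs, in \emph{Graph Theory and its Applications}, Academic Press, 1970, 79--91.

\bibitem{Lovasz} L. Lov\'asz, On the Shannon capacity of a graph, \emph{IEEE Trans. Inform. Theory} 25 (1979), 1--7.

\bibitem{Matousek} J. Matou\v{s}ek, \emph{Using the Borsuk--Ulam Theorem}, Springer, 2003.

\bibitem{PR} S. Poljak and V. R\"odl, On the arc-chromatic number of a digraph, \emph{J. Combin. Theory Ser. B} 31 (1981), 190--198.

\bibitem{Raanes} S. Raanes, Counterexamples to the weak Hedetniemi conjecture, arXiv:2608.07818, 2026.

\bibitem{Seymour} P. Seymour, Tree-chromatic number, \emph{J. Combin. Theory Ser. B} 116 (2016), 229--237.

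\bibitem{Shitov} Y. Shitov, Counterexamples to Hedetniemi's conjecture, \emph{Ann. of Math.} 190 (2019), 663--667.

\bibitem{Tardif} C. Tardif, The chromatic number of the product of 5-chromatic graphs can be 4, \emph{Combinatorica} 43 (2023), 1067--1073.

\bibitem{TZ} C. Tardif and X. Zhu, A note on Hedetniemi's conjecture, Stahl's conjecture and the Poljak--R\"odl function, \emph{Electron. J. Combin.} 26(4) (2019), P4.32.

\bibitem{Zeiss} J. A. Zeiss, Hedetniemi's conjecture for Shannon OR-capacity: counterexamples and asymptotic separation, arXiv:2610.41977, 2026.

\bibitem{Zhu-frac} X. Zhu, The fractional version of Hedetniemi's conjecture is true, \emph{European J. Combin.} 32 (2011), 1168--1175.

\bibitem{Zhu} X. Zhu, On Hedetniemi's conjecture and the Poljak--R\"odl function, arXiv:1911.12015, 2019.

\end{thebibliography}

\end{document}
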